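# Root-n recovery of singular algebraic sets under Gaussian noise of unknown covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz, Mordant, Samperio and Sen estimate the equations of a real algebraic set from noisy samples at rate $n^{-1/2}$ when the Gaussian noise covariance is known. Their rates for the set itself hold only near regular points. We obtain the rate $n^{-1/2}$ when the covariance matrix is entirely unknown, provided that the set contains no line or that the signal has lighter than Gaussian tails. We then estimate the set itself at rate $n^{-1/2}$, globally and at all singular points, with the correct topology. Only an upper bound on the degree is used, and we prove that such a bound is necessary.

## 1. Setting and results

We observe
$$X_i=\theta_i+\varepsilon_i\in\mathbb R^d,\qquad \varepsilon_i\ \text{i.i.d. } N(0,\Sigma),\qquad \Sigma\succeq0,\qquad i=1,\dots,n.$$
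The points $\theta_i$ are deterministic, or random and independent of the noise.

Let $\nu$ be a probability measure, $\mathcal A$ the Zariski closure of its support, and $I$ the ideal of polynomials vanishing on $\mathcal A$. Let $\mathcal P_g$ be the space of polynomials of degree at most $g$, with the monomials as an orthonormal basis. Put $J=I\cap\mathcal P_g$, and let $g^*$ be the least $g\ge1$ for which $J$ generates $I$. For a subspace $J'\subset\mathcal P_g$, write $V(J')$ for its real zero set and $\Pi_{J'}$ for the orthogonal projection onto it. Put $\mathrm d(J',J)=\|\Pi_{J'}-\Pi_J\|_{\rm Fr}$.

The points $\theta_i$ are related to $\nu$ by the following condition.

**Condition $(D_m)$.** All $\theta_i$ lie in $\mathcal A$, and $\sup_n n^{-1}\sum_{i\le n}\mathbb E|\theta_i|^{2m}<\infty$. Every $f\in\mathcal P_m$ is $\nu$-integrable, and $n^{-1}\sum_{i\le n}f(\theta_i)\to\int f\,d\nu$ in probability.

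This holds for an i.i.d. sample from $\nu$ with $2m$ finite moments. Some such condition is necessary, and one is used implicitly in the eigenvalue gap of [1, Lemma 4.4]. Indeed, for $d=\Sigma=1$ the sequences $(0,0,0,\dots)$ and $(1,0,0,\dots)$ have different Zariski closures, but the laws of the two infinite data sequences are equivalent.

To compare unbounded sets, identify $\mathbb R^d\cup\{\infty\}$ with the unit sphere $\mathbb S\subset\mathbb R^{d+1}$ by stereographic projection. Let $\rho(A,B)$ be the Hausdorff distance in $\mathbb R^{d+1}$ between $A\cup\{\infty\}$ and $B\cup\{\infty\}$. Stereographic projection is bi-Lipschitz on bounded sets, so $\rho$ controls Euclidean errors on every ball. For a map $f$, write $\|f\|_{\rm Lip}=\sup|f|+\operatorname{Lip}(f)$.

### Previous results

The best general results I know are those of González-Sanz, Mordant, Samperio and Sen [1]. All of them assume that $\Sigma$ is known.

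- Their main theorem (Theorem 4.5) gives $\mathrm d(\hat J,J)=O_P(n^{-1/2})$.
- Near a regular point, they estimate $\mathcal A$ at rate $n^{-1/2}$ if $g^*$ is known and $\mathcal A$ is either an irreducible complete intersection of equations of equal degree, or a hypersurface with a known factorization pattern (Theorems 5.3 and 5.7).
- For general $\mathcal A$ and $g\ge g^*$, a tube estimator has rate $\lambda_n$ near regular points, where $\sqrt n\lambda_n\to\infty$ (Theorem 5.5).

They leave open the estimation of $\Sigma$, the estimation of $g^*$, and rates at singular points. Their tube is in fact slower at singular points. For the cross $x_1^2=x_2^2$ and $g=2$, it contains $(\sqrt{\lambda_n},0)$ with probability tending to one. Its error is then at least $\sqrt{\lambda_n/2}\gg n^{-1/4}$.

Unknown noise has been treated in special cases.

- For a single equation and $\Sigma=\sigma^2\Sigma_0$ with $\Sigma_0$ known, adjusted least squares is consistent. This is due to Kukush, Markovsky and Van Huffel for quadrics and to Shklyar in general; see [2]. For conics and pairs of lines with isotropic noise, see [3].
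- For finite $\mathcal A$, identification from moments with unknown $\Sigma$ is studied in [4].
- Capitao-Miniconi and Gassiat [5] estimate the radius of a sphere at an almost parametric rate.
- Sarkar and Baichoo [6] obtain a uniform $n^{-1/2}$ rate for a junction of straight rays of constant intensity.

The last two papers allow certain non-Gaussian noises, which we do not treat.

### New results

**Theorem 1 (unknown covariance).** Fix $d$ and $g$. For each of the following two classes there is an estimator $\hat J$, depending only on the data and $g$, such that
$$\mathrm d(\hat J,J)=O_P(n^{-1/2})$$
for every model in the class and every $\Sigma\succeq0$.

- **(A)** $\mathcal A$ contains no straight line, $g\ge g^*$, and $(D_{2g^2})$ holds.
- **(B)** $\mathcal A$ is arbitrary, the $\theta_i$ are i.i.d. with law $\nu$, and $\int e^{c|x|^2}d\nu<\infty$ for every $c>0$.

In case (A) the estimator uses only sample moments of order at most $2g^2$, and it also gives $\|\hat\Sigma-\Sigma\|=O_P(n^{-1/2})$.

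Class (A) allows every compact algebraic set and every curve with no line as a component. Class (B) includes every compactly supported $\nu$.

**Theorem 2 (the whole set).** Let $g\ge g^*$. Assume (A), or (B), or

- **(C)** $\Sigma$ is known and $(D_{2g})$ holds.

There are estimators $\hat g$ and $\hat{\mathcal A}$, the latter an algebraic set, and random variables $\eta_n=O_P(n^{-1/2})$ with the following property. With probability tending to one, $\hat g=g^*$ and there is a homeomorphism $h$ of $\mathbb S$ fixing $\infty$ such that
$$h(\mathcal A)=\hat{\mathcal A},\qquad \|h-\mathrm{id}\|_{\rm Lip}\le\eta_n.$$
In particular, $\rho(\hat{\mathcal A},\mathcal A)=O_P(n^{-1/2})$.

Nothing is assumed about smoothness, irreducibility or the number of equations. The set may have cusps, crossings, isolated points and components of different dimensions. Theorem 2 improves on [1] even when $\Sigma$ is known.

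**Theorem 3 (limits).** Let the $\theta_i$ be i.i.d. with law $\nu$.

1. *The rate is optimal.* If $\Sigma\succ0$ is known and $\mathcal A\ne\mathbb R^d$, no estimator has $\rho$-error $o_P(n^{-1/2})$ at every translate of $\nu$.
2. *A degree bound is necessary.* For $d=2$ and $\Sigma=\mathrm{Id}$, no estimator of $\mathcal A$, or of $g^*$, is consistent for all $\nu$ supported on the unit circle.
3. *Uniform consistency is impossible.* For $d=2$ and $\Sigma=\mathrm{Id}$, there is a compact one-parameter family of models, satisfying (A) and (B) with $g^*=3$, on which no estimator of $\mathcal A$ is uniformly consistent.
4. *The tail condition is sharp.* In (B), "every $c$" cannot be replaced by any one fixed $c$.

Our rates are pointwise, as are those of [1]. Part 3 shows that this is unavoidable in Theorem 2. The estimator in Theorem 1(A) is an explicit finite-dimensional minimization. The other estimators use semialgebraic stratifications, and no claim is made about their computational efficiency.

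## 2. Notation

For a symmetric matrix $S$, let $\Delta_S=\sum_{a,b}S_{ab}\partial_a\partial_b$ and $H_S=\exp(\Delta_S/2)$. These operators act on each $\mathcal P_m$, and $H_SH_{S'}=H_{S+S'}$. For a polynomial $f$ and a point $x$, we have $\mathbb Ef(x+\varepsilon_1)=H_\Sigma f(x)$. This identity underlies the debiasing in [1, 2].

Define the linear functionals
$$\ell(f)=\int f\,d\nu,\qquad \ell_n(f)=\frac1n\sum_i f(\theta_i),\qquad y=\ell\circ H_\Sigma,\qquad \hat y_n(f)=\frac1n\sum_i f(X_i).$$
Under $(D_m)$, computing variances conditionally on the $\theta_i$ gives
$$\delta_n:=\|\hat y_n-\ell_n\circ H_\Sigma\|_{\mathcal P_m^*}=O_P(n^{-1/2}).\tag{1}$$
In particular $\hat y_n\to y$ in probability on $\mathcal P_m$. Since the support of $\nu$ is Zariski dense in $\mathcal A$,
$$\ell(f^2)=0\quad\Longrightarrow\quad f\in I.\tag{2}$$

For $u\in\mathcal P_{g+K}^*$, define the rectangular debiased moment matrix
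$$M_K(u,S):\mathcal P_g\to\mathcal P_K^*,\qquad \big(M_K(u,S)P\big)(Q)=u\big(H_{-S}(PQ)\big).$$
Then $J\subset\ker M_K(y,\Sigma)$. The method of [1] uses $K=g$ and $S=\Sigma$. We take $K$ larger, and the additional rows compensate for not knowing $\Sigma$.

Throughout, $k=\dim J$ and $r_n=n^{-1/4}$. Constants $C$ may depend on the model but not on $n$. All minimizers below can be chosen semialgebraically in the sample moments, and hence measurably.

## 3. Identification

We show that debiasing with a wrong covariance cannot create a false equation.

Call $x\in\mathcal A$ *regular* if $\mathcal A$ is a smooth submanifold near $x$, and its normal space at each nearby point $x'$ is $\{\nabla R(x'):R\in I\}$. Regular points are Zariski dense in $\mathcal A$. Indeed, they include the nonsingular points of each irreducible component that lie on no other component [7, §3.3]. If $g\ge g^*$, the product rule shows that the normal space is also $\{\nabla R(x'):R\in J\}$.

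The first lemma is a form of the classical fact that the fibres of a degenerate Gauss map are linear.

**Lemma 4.** Let $E$ be a Euclidean space and $N$ a nonempty smooth submanifold of $E$ containing no line segment. A polynomial on $E$ that vanishes at every normal vector of $N$ is zero.

*Proof.* Put $e=\dim E$. The normal bundle
$$\Lambda=\{(x,\xi)\in N\times E:\xi\perp T_xN\}$$
has dimension $e$. Let $r$ be the maximal rank of the map $(x,\xi)\mapsto\xi$ on $\Lambda$. If $r=e$, the normal vectors contain an open set, and we are done.

Suppose $r<e$, and apply the constant rank theorem near a point $(x_1,\xi_1)$ of rank $r$. Locally the image is an $r$-dimensional manifold $\Gamma$. The fibre over $\xi_1$ is $\Phi\times\{\xi_1\}$, where $\Phi\subset N$ is a connected manifold of dimension $e-r\ge1$.

The form $\xi\cdot dx$ vanishes on $\Lambda$, and therefore so does its differential $\sum_a d\xi_a\wedge dx_a$. At a point of the fibre, evaluate this two-form on $(u,0)$, with $u$ tangent to $\Phi$, and on an arbitrary tangent vector of $\Lambda$. This gives $u\perp T_{\xi_1}\Gamma$.

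Hence $\Phi$ lies in the affine space $x_1+(T_{\xi_1}\Gamma)^\perp$. The two have the same dimension, so $\Phi$ is open in that space and contains a segment. This is a contradiction. ∎

**Proposition 5.** Let $D$ be a symmetric matrix with range $E$, and let $P\in\mathcal P_g$. Assume one of the following.

- (a) Condition (A) holds, and $\ell(H_D(PQ))=0$ for all $Q\in\mathcal P_{2g^2-g}$.
- (b) Condition (B) holds, and $\ell(H_D(PQ))=0$ for all polynomials $Q$.

Then $P$ vanishes on $\mathcal A+E$.

*Proof.* Put $F=H_DP$ and
$$\mathcal L=\sum_\alpha\frac{\partial^\alpha F(x)}{\alpha!}(D\partial)^\alpha.$$
Wick's product formula says that $H_D(PQ)=\mathcal L(H_DQ)$. To verify it, substitute the formal series $P=e^{a\cdot x}$ and $Q=e^{b\cdot x}$. Both sides become $e^{(a+b)^\top D(a+b)/2}e^{(a+b)\cdot x}$.

Since $H_D$ is a bijection of each $\mathcal P_K$, the hypothesis says that
$$\ell(\mathcal LQ)=0\tag{3}$$
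for the same class of polynomials $Q$.

It suffices to prove that $F$ vanishes on $\mathcal A+E$. Indeed, $P=H_{-D}F$, and $\Delta_D$ differentiates only along $E$.

Suppose that $F$ does not vanish on $\mathcal A+E$. Write $F(x+v)=\sum_jF_j(x,v)$, with $F_j$ homogeneous of degree $j$ in $v$. Let $q\le g$ be the largest index for which $F_q$ is not identically zero on $\mathcal A\times E$.

For $x\in\mathcal A$, the restriction of $F$ to $x+E$ has degree at most $q$. Its part of degree $q$ does not depend on the choice of origin in $x+E$. Thus
$$F_q(x+u,v)=F_q(x,v)\qquad(x\in\mathcal A,\ u,v\in E).\tag{4}$$

*Case (a).* The part of $\mathcal L$ of order $j$ has symbol $F_j(x,D\xi)$. For $j>q$, its coefficients therefore vanish on $\mathcal A$. Let $R\in J$ and let $W$ be a polynomial. All derivatives of $R^qW$ of order less than $q$ vanish on $\mathcal A$. Hence
$$\mathcal L(R^qW)=q!\,W\,F_q(x,D\nabla R)\quad\text{on }\mathcal A.$$

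Take $W(x)=F_q(x,D\nabla R(x))$. Then
$$\deg(R^qW)\le qg+(g-q)+q(g-1)\le 2g^2-g,$$
so (3) applies and gives $\ell(W^2)=0$. By (2),
$$F_q(x,D\nabla R(x))=0\qquad(x\in\mathcal A,\ R\in J).\tag{5}$$

The regular points $x$ at which $F_q(x,\cdot)$ is nonzero on $E$ form a nonempty relatively open subset of $\mathcal A$. Choose such a point $x_0$ near which the orthogonal projection $\mathcal A\to E^\perp$ has constant rank. Near $x_0$, the slice $N=\mathcal A\cap(x_0+E)$ is a manifold with $T_xN=T_x\mathcal A\cap E$.

Let $\xi\in E$ be normal to $N$ at $x$. Then $\xi\in(T_x\mathcal A)^\perp+E^\perp$. Since $E^\perp=\ker D$, we have $D\xi=D\nabla R(x)$ for some $R\in J$. By (4) and (5), $F_q(x_0,D\xi)=0$.

The polynomial $\xi\mapsto F_q(x_0,D\xi)$ is nonzero on $E$, because $D$ maps $E$ onto $E$. Lemma 4 therefore shows that $N$ contains a segment. An algebraic set that contains a segment contains the whole line. This contradicts (A).

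*Case (b).* Apply (3) to $Q=(\zeta\cdot x)^j/j!$ and sum over $j$. The tail condition justifies dominated convergence, and we obtain
$$\int F(x+D\zeta)\,e^{\zeta\cdot x}\,d\nu(x)=0\qquad(\zeta\in\mathbb C^d).\tag{6}$$

Choose $v=Dt\in E$ such that $F_q(\cdot,v)\notin I$. Let $\pi$ be the orthogonal projection onto $E^\perp$. By (4), $F_q(x,v)=F_q(\pi x,v)$ on $\mathcal A$. After changing the sign of $P$ if necessary, there is $\eta>0$ such that
$$\Omega=\{x:\ |\pi x|\le1/\eta,\ F_q(\pi x,v)\ge\eta\}$$
has positive $\nu$-measure.

In (6), take $\zeta=st+i\omega$ with $s>0$ and $\omega\in E^\perp$. By uniqueness of Fourier transforms, the image under $\pi$ of the finite signed measure $F(x+sv)e^{st\cdot x}\nu(dx)$ is zero. Membership in $\Omega$ depends only on $\pi x$. Hence
$$\int F(x+sv)\,d\nu_s(x)=0,\tag{7}$$
where $\nu_s$ is the probability measure proportional to $\mathbf 1_\Omega\, e^{st\cdot x}\nu(dx)$.

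For $x\in\mathcal A\cap\Omega$, the polynomial $u\mapsto F(\pi x+u)$ on $E$ has degree at most $q$, and its coefficients are bounded uniformly in $x$. Therefore
$$s^{-q}F(x+sv)\ge\eta-C\sum_{j=1}^q s^{-j}(1+|x|)^j.\tag{8}$$

We claim that $\int(1+|x|)^jd\nu_s=o(s^j)$ as $s\to\infty$, for each $j\ge1$. By Jensen's inequality, the normalizing constant of $\nu_s$ is at least $\nu(\Omega)e^{-Cs}$. Fix $\epsilon>0$. On $\{|x|>\epsilon s\}$ we have
$$\frac{d\nu_s}{d\nu}\le\nu(\Omega)^{-1}\exp\Big(\frac{|t||x|^2+C|x|}{\epsilon}\Big).$$
The right side does not depend on $s$. By (B), it remains $\nu$-integrable after multiplication by $(1+|x|)^j$. So $\int(1+|x|)^jd\nu_s\le(1+\epsilon s)^j+C_\epsilon$, which proves the claim.

Integrate (8) against $\nu_s$, use (7), and let $s\to\infty$. This gives $0\ge\eta$, a contradiction. ∎

**Corollary 6.** Under (A) or (B) there is $K_0\ge g$ such that
$$\ker M_{K_0}(y,S)\subset J\quad\text{for every symmetric }S.$$
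Under (A) we may take $K_0=2g^2-g$, and equality holds only for $S=\Sigma$.

*Proof.* We use Proposition 5 with $D=\Sigma-S$. Under (A) it gives the inclusion directly. If equality holds, then $\mathcal A+E\subset V(J)=\mathcal A$. Since $\mathcal A$ contains no line, $E=0$.

Under (B), the sets $\{(P,S):M_K(y,S)P=0\}$ form a decreasing sequence of algebraic subsets of one finite-dimensional space. By the Hilbert basis theorem, the sequence is constant from some $K_0$ on. Proposition 5(b) applies to every pair in the limiting set. ∎

We can now estimate $k$. Let $s_1(M)\le s_2(M)\le\cdots$ be the singular values of $M$, and put $s_0=0$. For $K\ge g$ define
$$\mathcal S_n=\{S\succeq0:\operatorname{tr}S\le1+\hat y_n(|x|^2)\},$$
$$\hat k(K)=\max\Big\{j:\min_{S\in\mathcal S_n}s_j\big(M_K(\hat y_n,S)\big)\le r_n\Big\}.$$
We have $\hat y_n(|x|^2)\to\ell(|x|^2)+\operatorname{tr}\Sigma$ in probability. So there is a fixed compact set $\mathcal S$ such that $\Sigma\in\mathcal S_n\subset\mathcal S$ with probability tending to one.

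**Lemma 7.** Assume (A) or (B). Suppose that $K_n\ge K_0$ for large $n$, and that $\|M_{K_n}(\hat y_n,\Sigma)\Pi_J\|=o_P(r_n)$. Then $\mathbb P(\hat k(K_n)=k)\to1$.

*Proof.* Taking $S=\Sigma$ shows that $\hat k\ge k$ with probability tending to one.

For the other inequality, note that $k<\dim\mathcal P_g$, since $1\notin J$. Adding rows to a matrix does not decrease its singular values. Hence
$$\min_{S\in\mathcal S}s_{k+1}\big(M_{K_n}(\hat y_n,S)\big)\ge\min_{S\in\mathcal S}s_{k+1}\big(M_{K_0}(y,S)\big)-o_P(1).$$
The minimum on the right is positive, by Corollary 6 and compactness. ∎

## 4. Proof of Theorem 1(A)

Put $K=2g^2-g$ and $\hat k=\hat k(K)$. Define
$$\hat\Sigma\in\operatorname*{argmin}_{S\in\mathcal S_n}s_{\hat k}\big(M_K(\hat y_n,S)\big).$$
Let $\hat J$ be spanned by right singular vectors for the $\hat k$ smallest singular values of $M_K(\hat y_n,\hat\Sigma)$. The inequalities below hold with probability tending to one.

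**Consistency.** All $\theta_i$ lie in $\mathcal A$, so $\ell_n$ vanishes on $I$. With $\delta_n$ as in (1) for $m=2g^2$, this gives $\|M_K(\hat y_n,\Sigma)\Pi_J\|\le C\delta_n$. By Lemma 7, $\hat k=k$. By minimality,
$$\|M_K(\hat y_n,\hat\Sigma)\Pi_{\hat J}\|\le C\delta_n.\tag{9}$$

Consider the continuous function $(S,J')\mapsto\|M_K(y,S)\Pi_{J'}\|$ on the compact set where $S\in\mathcal S$ and $\dim J'=k$. By Corollary 6, its only zero is $(\Sigma,J)$. By (9), its value at $(\hat\Sigma,\hat J)$ tends to zero in probability. With $D=\Sigma-\hat\Sigma$, we conclude that
$$e_n:=\|D\|+\mathrm d(\hat J,J)=o_P(1).$$

**Linearization.** Let $P\in J$ and $Q\in\mathcal P_K$ have norm one. Put $\hat P=\Pi_{\hat J}P$, so that $\|\hat P-P\|\le e_n$. By (1) and (9),
$$|\ell_n(H_D(\hat PQ))|\le C\delta_n.$$
Use $H_D=1+\frac12\Delta_D+O(\|D\|^2)$ and $\ell_n(PQ)=0$ to obtain
$$\big|\ell_n\big((\hat P-P)Q+\tfrac12\Delta_D(PQ)\big)\big|\le C(\delta_n+e_n^2).$$
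The polynomial inside has norm at most $Ce_n$. Replacing $\ell_n$ by $\ell$ and using $\ell(PQ)=0$ gives
$$\big|\ell(\hat PQ)+\tfrac12\ell(\Delta_D(PQ))\big|\le Cb_n,\qquad b_n:=\delta_n+e_n^2+e_n\|\ell_n-\ell\|.\tag{10}$$

**The covariance.** Apply (10) to $Q=PW$, where $W\in\mathcal P_{2g-2}$ has norm one. This is allowed because $3g-2\le K$ and $\|PW\|\le C$. The first term of (10) vanishes. On $\mathcal A$ we have $\frac12\Delta_D(P^2W)=W\,\nabla P^\top D\nabla P$. Therefore
$$\|D\|_*:=\max_{P,W}\big|\ell(W\,\nabla P^\top D\nabla P)\big|\le Cb_n,$$
where the maximum is over unit $P\in J$ and unit $W\in\mathcal P_{2g-2}$.

The seminorm $\|\cdot\|_*$ is a norm on symmetric matrices. Indeed, suppose $\|B\|_*=0$. By (2), $\nabla P^\top B\nabla P\in I$ for all $P\in J$. So the quadratic form $\xi^\top B\xi$ vanishes on all normal vectors at regular points of $\mathcal A$, and Lemma 4 gives $B=0$. It follows that $\|D\|\le Cb_n$.

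**The equations.** Now (10) gives $|\ell(\hat PQ)|\le Cb_n$ for all unit $Q\in\mathcal P_g$. By (2), the Gram matrix of $\ell$ on $\mathcal P_g$ has kernel exactly $J$. Hence $\operatorname{dist}(\hat P,J)\le Cb_n$, that is,
$$\|(1-\Pi_J)\Pi_{\hat J}\Pi_J\|\le Cb_n.$$

Let $\alpha_j$ be the principal angles between $J$ and $\hat J$. The last operator norm is $\max_j\sin\alpha_j\cos\alpha_j$, while $\mathrm d(\hat J,J)^2=2\sum_j\sin^2\alpha_j$. The angles tend to zero in probability, so $\mathrm d(\hat J,J)\le Cb_n$.

We have shown that $e_n\le Cb_n=C\delta_n+o_P(1)e_n$. Hence $e_n=O_P(n^{-1/2})$. ∎

## 5. Proof of Theorem 1(B)

Linearization can fail when $\mathcal A$ contains lines. Let $\nu$ be uniform on the boundary of $[-1,1]^2$, and let $P=(x_1^2-1)(x_2^2-1)$. Integration along the four sides gives $\ell(\partial_1\partial_2(PQ))=0$ for every $Q$, since $P$ and $\nabla P$ vanish at the corners. So (10) contains no information about $D_{12}$.

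We use instead a thresholding device in the spirit of Hodges' estimator. A similar gap between pointwise and uniform rates is known for finite mixtures [8].

Let $T_0\supset T_1\supset\dots\supset T_L=\emptyset$ be closed subsets of a Euclidean space. For $u\in T_0$ and $r>0$, take the largest $j$ with $\operatorname{dist}(u,T_j)\le r$. Let $\sigma_r(u)$ be a point of this $T_j$ nearest to $u$.

**Lemma 8.** Let $t\in T_j\setminus T_{j+1}$, and suppose $|u-t|\le r<\frac12\operatorname{dist}(t,T_{j+1})$. Then $\sigma_r(u)\in T_j$ and $|\sigma_r(u)-t|\le2|u-t|$.

*Proof.* We have $\operatorname{dist}(u,T_j)\le r<\operatorname{dist}(u,T_{j+1})$, so the selected index is $j$. Then $|\sigma_r(u)-u|\le|t-u|$, and the triangle inequality finishes the proof. ∎

We use three standard facts of semialgebraic geometry [7, Chapters 2 and 9].

- **(S1)** Sets defined by first-order formulas over the ordered field $\mathbb R$ are semialgebraic. A semialgebraic set has the same dimension as its closure.
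- **(S2)** Let $f$ be a semialgebraic map on a closed semialgebraic set $T$ of dimension $p$. There is a closed semialgebraic $T'\subset T$ of smaller dimension such that $T\setminus T'$ is a $p$-dimensional $C^1$ submanifold on which $f$ is $C^1$.
- **(S3)** The critical values of a $C^1$ semialgebraic map into a $p$-dimensional semialgebraic manifold form a semialgebraic set of dimension less than $p$.

**Lemma 9.** Let $f:\mathbb R^a\to\mathbb R^b$ be semialgebraic, possibly discontinuous. There are measurable maps $f_n$, depending only on $f$ and $n$, such that for every $t\in\mathbb R^a$,
$$u_n-t=O_P(n^{-1/2})\quad\Longrightarrow\quad f_n(u_n)-f(t)=O_P(n^{-1/2}).$$

*Proof.* Put $T_0=\mathbb R^a$ and $T_{j+1}=T_j'$, using (S2). The dimensions decrease, so the chain ends with the empty set. If $t\in T_j\setminus T_{j+1}$, then $f|_{T_j}$ is Lipschitz near $t$. Set $f_n=f\circ\sigma_{r_n}$. The hypothesis of Lemma 8 holds with probability tending to one, and the result follows. ∎

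**The dimension.** Put $K_n=g+\lceil\log\log(n+2)\rceil$ and $m=g+K_n$. Give $\mathcal P_m$ the $\ell^1$ norm on coefficients. Then $\Delta_\Sigma$ has norm at most $Cm^2$, so $H_{-\Sigma}$ has norm at most $e^{Cm^2}$. Also,
$$\mathbb E(1+|X_1|)^{2m}\le(2m)!\,\mathbb Ee^{1+|X_1|}\le e^{Cm^2},\qquad \dim\mathcal P_m\le(m+1)^d.$$
Since the $X_i$ are i.i.d., these bounds give
$$\mathbb E\|M_{K_n}(\hat y_n-y,\Sigma)\|\le e^{Cm^2}n^{-1/2}=n^{-1/2+o(1)}.$$
We have $M_{K_n}(y,\Sigma)\Pi_J=0$. Lemma 7 therefore shows that $\hat k:=\hat k(K_n)$ equals $k$ with probability tending to one.

**The subspace.** For $K\ge g$ and $u\in\mathcal P_{g+K}^*$, put
$$U_K(u)=\operatorname{span}\bigcup_{S\text{ symmetric}}\ker M_K(u,S).$$
Every element of this span is a sum of at most $\dim\mathcal P_g$ elements of the union. By (S1), the map $u\mapsto\Pi_{U_K(u)}$ is semialgebraic.

Apply Lemma 9 to this map, with $u_n=\hat y_n$ and $t=y$. We obtain subspaces $\hat U_K$ such that
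$$\mathrm d(\hat U_K,U_K(y))=O_P(n^{-1/2})\quad\text{for each fixed }K.\tag{11}$$
Let $\hat K$ be the least $K\in[g,K_n]$ with $\dim\hat U_K=\hat k$, and put $\hat J=\hat U_{\hat K}$. If there is no such $K$, put $\hat J=0$.

We always have $U_K(y)\supset J$. By Corollary 6, there is a least $K_1\ge g$ with $U_{K_1}(y)=J$. By (11), with probability tending to one, $\dim\hat U_K=\dim U_K(y)$ for all of the finitely many $K\le K_1$. Hence $\mathbb P(\hat K=K_1)\to1$. Now (11) for $K=K_1$ proves the theorem. ∎

**Remark.** This proof does not require $g\ge g^*$. Suppose (B) holds and $I$ is known to be nonzero and principal. Then $g^*$ is the first degree with $k>0$. The first $g\le n$ with $\hat k>0$ estimates it consistently, so no degree bound is needed in this case.

## 6. Proof of Theorem 2

We use Lipschitz stratifications. Mostowski [9] introduced them, and Parusiński [10] constructed them for subanalytic sets. Nguyen and Valette [11] constructed them in every polynomially bounded o-minimal structure, which includes the semialgebraic case. A vector field is called *stratified* if at each point it is tangent to the stratum through that point. The existence theorem and the extension property of these stratifications give the following statement.

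**(LS)** Let $Y$ be a compact semialgebraic set, with finitely many given closed semialgebraic subsets. There is a finite partition of $Y$ into semialgebraic $C^1$ manifolds, called strata, with these properties:

- Each given subset is a union of strata.
- The union $Y^j$ of the strata of dimension at most $j$ is closed.
- If $Y^{j-1}\subset W\subset Y^j$, every bounded Lipschitz stratified vector field on $W$ extends to a Lipschitz stratified vector field on $Y$.

In particular, any vector tangent to a stratum at a point $z$ extends to a Lipschitz stratified field on $Y$. To see this, let $j$ be the dimension of that stratum, take $W=Y^{j-1}\cup\{z\}$, and set the field equal to zero on $Y^{j-1}$.

Let $\mathcal G$ be the set of all subspaces of $\mathcal P_g$, identified with the compact algebraic set of orthogonal projection matrices. The next proposition is the Lipschitz isotopy argument of [9, 10], with the size of the isotopy recorded.

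**Proposition 10.** Let $T\subset\mathcal G$ be nonempty, closed and semialgebraic. There is a closed semialgebraic $T'\subset T$ of smaller dimension with the following property. For each $t_0\in T\setminus T'$ there is a constant $C$ such that, for every $t\in T$ close enough to $t_0$, some homeomorphism $h$ of $\mathbb S$ satisfies
$$h(\infty)=\infty,\qquad h(V(t_0))=V(t),\qquad\|h-\mathrm{id}\|_{\rm Lip}\le C|t-t_0|.$$

*Proof.* Put $p=\dim T$. If $p=0$, then $T$ is finite and we take $T'=\emptyset$. Assume $p\ge1$.

*The exceptional set.* Apply (LS) to $Y=T\times\mathbb S$ and its closed subsets
$$T\times\{\infty\}\qquad\text{and}\qquad Z=\{(t,x):x\in V(t)\cup\{\infty\}\}.$$
Let $\operatorname{pr}:Y\to T$ be the projection. By (S2), we can remove from $T$ a closed semialgebraic set of smaller dimension so that a $p$-dimensional $C^1$ manifold remains. From this manifold, remove the critical values of $\operatorname{pr}$ on each stratum. Let $T'$ be the closure of everything removed. By (S1) and (S3), $\dim T'<p$.

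Fix $t_0\in T\setminus T'$. Orthogonal projection onto the tangent space at $t_0$ gives an affine map $\tau$ into $\mathbb R^p$ with $\tau(t_0)=0$. It restricts to a chart on a neighbourhood $U$ of $t_0$ in $T$. Let $\Theta$ be the linear part of $\tau\circ\operatorname{pr}$, and let $e_1,\dots,e_p$ be the standard basis of $\mathbb R^p$.

*Lifting the coordinate fields.* Let $z\in\{t_0\}\times\mathbb S$. Since $t_0$ is not a critical value, there are $p$ vectors tangent to the stratum at $z$ that $\Theta$ sends to $e_1,\dots,e_p$. Extend them to Lipschitz stratified fields $v_1,\dots,v_p$.

The matrix $(\Theta v_1,\dots,\Theta v_p)$ is Lipschitz and equals the identity at $z$. Multiplying $(v_1,\dots,v_p)$ by its inverse gives Lipschitz stratified fields near $z$ that $\Theta$ sends exactly to $e_1,\dots,e_p$.

Cover the compact fibre $\{t_0\}\times\mathbb S$ by finitely many such neighbourhoods, and use a Lipschitz partition of unity. After shrinking $U$, we obtain Lipschitz stratified fields $w_1,\dots,w_p$ on $Y$ with
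$$\Theta w_j=e_j\quad\text{on }U\times\mathbb S.$$
We may assume that $\tau(U)$ is an open ball centred at $0$.

*The flow.* Let $t\in U$, $a=\tau(t)$ and $w=\sum_ja_jw_j$. Extend $w$ coordinatewise to the ambient Euclidean space so that $\|w\|_{\rm Lip}\le C|t-t_0|$. Let $\varphi_s$ be its flow.

This flow preserves each stratum. Indeed, $w$ has local integral curves inside each stratum, and its ambient integral curves are unique. So the set of times that a trajectory spends in a given stratum is open. The set of times it spends in $Y$ is therefore open, and it is also closed. A trajectory that starts in $Y$ thus stays in $Y$. By connectedness of $\mathbb R$, it stays in one stratum.

Since $\Theta w=a$ over $U$, we have $\operatorname{pr}\varphi_s(t_0,x)=\tau^{-1}(sa)$ for $0\le s\le1$. Hence $\varphi_1(t_0,x)=(t,h(x))$ for a continuous map $h:\mathbb S\to\mathbb S$. The backward flow gives its inverse. Both $Z$ and $T\times\{\infty\}$ are unions of strata, so $h$ fixes $\infty$ and maps $V(t_0)$ onto $V(t)$.

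Finally, $\sup|\varphi_1-\mathrm{id}|\le\sup|w|$, and Gronwall's inequality gives $\operatorname{Lip}(\varphi_1-\mathrm{id})\le e^{\operatorname{Lip}(w)}-1$. Both bounds are at most $C|t-t_0|$. ∎

*Proof of Theorem 2.* For $t\in\mathcal G$, let $\gamma(t)$ be the least $j\ge1$ such that $t\cap\mathcal P_j$ generates the same ideal as $t$. Since $g\ge g^*$, we have $\gamma(J)=g^*$.

Hermann's theorem [12] says that if an element of $\mathcal P_g$ lies in an ideal generated by elements of $\mathcal P_g$, then it has a representation whose multipliers have degree bounded in terms of $d$ and $g$. By (S1), $\gamma$ is therefore semialgebraic.

Define a chain starting from $T_0=\mathcal G$. Given $T_j$, let $T_{j+1}$ be the union of the exceptional set in Proposition 10 and the exceptional set in (S2) for $\gamma|_{T_j}$. The dimensions decrease, so the chain is finite. It depends only on $d$ and $g$. The integer-valued function $\gamma$ is locally constant on each $T_j\setminus T_{j+1}$.

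In each of the three cases there is an estimator with $\mathrm d(\hat J,J)=O_P(n^{-1/2})$. In cases (A) and (B) this is Theorem 1.

In case (C) we follow [1] and take the eigenvectors of $M_g(\hat y_n,\Sigma)$ with eigenvalue at most $r_n$. By (1), this matrix is within $O_P(n^{-1/2})$ of the Gram matrix of $\ell_n$. That Gram matrix annihilates $J$ and converges to the Gram matrix of $\ell$, whose kernel is exactly $J$. The Davis–Kahan theorem gives the rate.

Now set
$$\tilde J=\sigma_{r_n}(\hat J),\qquad\hat{\mathcal A}=V(\tilde J),\qquad\hat g=\gamma(\tilde J).$$
Let $j$ be the index with $J\in T_j\setminus T_{j+1}$. By Lemma 8, with probability tending to one,
$$\tilde J\in T_j\qquad\text{and}\qquad\mathrm d(\tilde J,J)\le2\,\mathrm d(\hat J,J).$$
Local constancy of $\gamma$ gives $\hat g=g^*$ with probability tending to one. Proposition 10 with $t_0=J$ and $t=\tilde J$ gives $h$, with $\eta_n=2C\,\mathrm d(\hat J,J)$. ∎

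## 7. Proof of Theorem 3

**Part 1.** Choose $b\notin\mathcal A$ and a nearest point $a\in\mathcal A$, and put $v=b-a$. For $s\in[0,1]$, let $\mathbb P_s$ be the model in which $\nu$ is translated by $sv$. We have
$$\operatorname{dist}(b,\mathcal A+sv)=(1-s)|v|.$$

Suppose an estimator has $\rho$-error $o_P(n^{-1/2})$ for every $s$. Then $\hat s=1-\operatorname{dist}(b,\hat{\mathcal A})/|v|$ satisfies
$$p_n(s):=\mathbb P_s\big(|\hat s-s|\ge\tfrac12n^{-1/2}\big)\to0\quad\text{for every }s\in[0,1].$$

By convexity, the Kullback–Leibler divergence between the $n$-sample laws at $s$ and $s+n^{-1/2}$ is at most $\kappa=\frac12v^\top\Sigma^{-1}v$. The Bretagnolle–Huber inequality gives
$$p_n(s)+p_n(s+n^{-1/2})\ge\tfrac12e^{-\kappa}.$$
For $n\ge4$, integrate over $s\in[0,\frac12]$ to get $\int_0^1p_n\ge e^{-\kappa}/8$. This contradicts dominated convergence.

**Part 2.** Let $\mathcal M$ be the compact metrizable space of probability measures on the closed upper half of the unit circle, with the weak topology. Weak convergence of $\nu$ implies pointwise convergence of the density of the data. By Scheffé's lemma, $\nu\mapsto\mathbb E_\nu\psi$ is continuous for every bounded statistic $\psi$ of $n$ observations.

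Two families are dense in $\mathcal M$.

- Measures with full support. For these, $\mathcal A$ is the circle and $g^*=2$.
- Finitely supported measures with at least five atoms. For these, $\mathcal A$ is the support. Also $g^*\ge3$, because a quadratic that vanishes at five points of a circle vanishes on the whole circle.

Given a consistent estimator of $\mathcal A$, put $\psi_n=\min\{1,\operatorname{dist}((0,-1),\hat{\mathcal A})\}$. Given a consistent estimator of $g^*$, put $\psi_n=\mathbf 1\{\hat g>5/2\}$.

In either case the continuous functions $\nu\mapsto\mathbb E_\nu\psi_n$ converge pointwise on $\mathcal M$. The limit is $0$ on the first family and $1$ on the second, so it is nowhere continuous. This contradicts Baire's theorem that a pointwise limit of continuous functions on a complete metric space has a point of continuity.

**Part 3.** Let $U$ be uniform on $[2,3]$. For $s\in[0,1]$, put $f_s(x)=(x^2+s)(x-1)$, and let $\nu_s$ be the law of $(U,\sqrt{f_s(U)})$.

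Modulo $x_2^2-f_s(x_1)$, every polynomial has the form $a(x_1)+b(x_1)x_2$. If it vanishes on the support of $\nu_s$, then $a^2=b^2f_s$. Since $f_s$ has odd degree, $a=b=0$. So the ideal is generated by $x_2^2-f_s(x_1)$, and $g^*=3$. The zero set $\mathcal A_s$ of this irreducible cubic contains no line.

The origin belongs to $\mathcal A_0$, whereas $\mathcal A_s\subset\{x_1\ge1\}$ for $s>0$. Hence there is $c>0$ with $\rho(\mathcal A_0,\mathcal A_s)\ge2c$ for all $s>0$.

For fixed $n$, the law of the data at $s$ tends in total variation to the law at $0$ as $s\to0$, again by Scheffé's lemma. Therefore every estimator satisfies, for every $n$,
$$\sup_{s\in[0,1]}\mathbb P_s\big(\rho(\hat{\mathcal A},\mathcal A_s)\ge c\big)\ge\tfrac12.$$

**Part 4.** This is the classical Gaussian obstruction in linear errors-in-variables models [13]. Given $c>0$, choose $0<\sigma^2<1/(2c)$. Take
$$\nu=N\big(0,\operatorname{diag}(\sigma^2,0)\big),\qquad\Sigma=\operatorname{diag}(1,1+\sigma^2),$$
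and form a second model by exchanging the two coordinates. Both satisfy $\int e^{c|x|^2}d\nu<\infty$, and both give observations with law $N(0,(1+\sigma^2)\mathrm{Id})$. Their algebraic sets are the two different coordinate axes. ∎
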